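# Hypergroups from quantum Gelfand pairs, without an involution and in non-integer dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koornwinder constructed a discrete hypergroup from a quantum Gelfand pair defined by a coideal $J$ with $J^*=J$ and $S(J)=J^-$. We remove both hypotheses and determine when the construction still gives a hypergroup. For quantum complex Grassmannians we then show that the hypergroup survives when the dimension is not an integer. This yields, in every rank, hypergroups of Koornwinder polynomials with three continuous parameters besides $q$. For the classical Grassmannians over $\mathbb R,\mathbb C,\mathbb H$ we prove the weaker of the two forms of a conjecture of Rösler and Voit, and part of the stronger form.

## 1. Known results and new results

Consider an associative algebra with basis $(\varphi_\alpha)_{\alpha\in K}$, unit $\varphi_e$, and products
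$$\varphi_\alpha\varphi_\beta=\sum_\gamma g_{\alpha\beta}^\gamma\varphi_\gamma,\qquad g_{\alpha\beta}^\gamma\ge0,\qquad \sum_\gamma g_{\alpha\beta}^\gamma=1. \tag{1}$$
It defines a *discrete (DJS) hypergroup* if $K$ has an involution $\alpha\mapsto\bar\alpha$ satisfying the following two axioms, numbered as in [K]:

- **(H3)** $g_{\alpha\beta}^\gamma=g_{\bar\beta\bar\alpha}^{\bar\gamma}$.
- **(H5)** $g_{\alpha\beta}^e>0$ if and only if $\beta=\bar\alpha$.

### Previous work

Koornwinder [K, Theorems 6.2 and 6.3] proved that the spherical elements of a quantum Gelfand pair define a hypergroup. His pairs come from a quantum subgroup, or from a two-sided coideal $J$ with $J^*=J$ and $S(J)=J^-$. Quantum hypergroups were later constructed from quantum subgroups [CV], from idempotent states [FS], and by De Ro [DR] from all ergodic actions. De Ro's theorem covers all coideal $*$-subalgebras, with no multiplicity assumption. All these results use an involution on the homogeneous space.

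Continuous families of such hypergroups are known in rank one. They include Jacobi polynomials [G], $q$-disk polynomials [F], and a range of Askey–Wilson polynomials [S].

For the Grassmannian of $n$-planes in dimension $N$, Remling and Rösler [RR] continued the *compact* double coset hypergroup to real $N>3n-1$. Rösler and Voit [RV, §3.1] conjectured that the *discrete* dual hypergroup exists for all real $N\ge2n$, "or at least" for all real $N\ge3n-1$. (Their $q$ and $p$ are our $n$ and $N-n$.) For $n\ge2$ I know of no earlier proof at any non-integer $N$.

### The general theorem

Let $A$ be a CQG algebra with Haar functional $h$. Let $a\mapsto a^-$ be the second involution of [K, Theorem 3.5]. Inner products are antilinear in the first variable. For a unitary corepresentation $H$, define $t_{\eta,\xi}\in A$ by $f(t_{\eta,\xi})=\langle\eta,f\xi\rangle$ for $f\in A^*$.

Let $B\subset A$ be a unital subalgebra that is a left coideal, so $\Delta B\subset A\otimes B$. It need not be stable under any involution. Put
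$$H^B=\{\xi\in H:\ t_{\eta,\xi}\in B\text{ for all }\eta\}.$$
Call $(A,B)$ a *Gelfand pair* if $\dim H_\alpha^B\le1$ for every irreducible $H_\alpha$. Let $K$ be the set of $\alpha$ for which the dimension is $1$. Choose unit vectors $\xi_\alpha\in H_\alpha^B$ and put $\varphi_\alpha=t_{\xi_\alpha,\xi_\alpha}$. Call $B$ *simple* if no right ideal of $B$ other than $0$ and $B$ is a left coideal.

Every two-sided coideal $J\subset A^*$ gives a left coideal subalgebra $B=\{a:J.a=0\}$. In that case $H^B$ is the space of $J$-invariant vectors.

**Theorem A.** *Let $(A,B)$ be a Gelfand pair.*

(a) *The $\varphi_\alpha$ satisfy (1). The only possible hypergroup involution is conjugation of corepresentations.*

(b) *$K$ is closed under conjugation and satisfies (H5) if and only if $B$ is simple.*

(c) *$K$ is a hypergroup if and only if $B$ is simple and $B^-$ has the same set $K$ and the same constants $g$ as $B$. Both conditions hold if $B^-=B$, and in particular under the hypotheses of [K, Theorems 6.2 and 6.3].*

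(d) *If every $\alpha\in K$ is self-conjugate, then $K$ is a hypergroup if and only if $B$ is simple. It is then commutative.*

The second condition in (c) is a reformulation of (H3). Part (d) shows that it is automatic in the self-conjugate case. This includes every Gelfand pair in $G_q$ when $-1$ lies in the Weyl group of $G$.

### Quantum Grassmannians in real dimension

Fix $0<q<1$ and $n\ge1$. Let $p_m(X)$ be the monic Askey–Wilson polynomials in $X=y+y^{-1}$, with parameters $a,b,c,d$ and base $q^2$. For a partition $\lambda$ of length $\ell(\lambda)\le n$ put
$$P_\lambda(y)=\frac{\det\big(p_{\lambda_i+n-i}(X_j)\big)}{\prod_{i<j}(X_i-X_j)},\qquad X_j=y_j+y_j^{-1}.$$
These are the monic Koornwinder polynomials with base $q^2$ and $t=q^2$.

**Theorem B.** *Let $N\ge2n$ be real, and suppose*
$$a,b<0,\qquad ab=q^2,\qquad d=\bar c,\qquad |c|=q^{N-2n+1}. \tag{2}$$

(a) *The coefficient of $P_\nu$ in $P_\lambda P_\mu$ is nonnegative if $N$ is an integer, or if $\ell(\lambda)+\ell(\mu)+\ell(\nu)\le N+1$.*

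(b) *Suppose that $N$ is an integer or $N\ge3n-1$. Then each $P_\lambda$ has nonnegative coefficients as a Laurent polynomial in $y$. For any $y^0\in(0,\infty)^n$, the polynomials $P_\lambda/P_\lambda(y^0)$ define a hypergroup if and only if*
$$ac,\ bc\notin\{1,q^{-2},q^{-4},\dots\}. \tag{3}$$

Koornwinder's example [K, (7.5)] is the case $n=1$, $N=2$, $c=d=q$. Integer $N$ with $c=d>0$ corresponds to the known $*$-invariant quantum Grassmannians. The new directions are non-real $c$ and non-integer $N$. For $n=1$ there may be overlap with [S].

### Classical Grassmannians in real dimension

Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $\vartheta=\frac12\dim_{\mathbb R}\mathbb F$. Let $R_\lambda$ be the Heckman–Opdam Jacobi polynomials on $[0,1]^n$ for the weight
$$\prod_i x_i^{\vartheta-1}(1-x_i)^{\vartheta(N-2n+1)-1}\prod_{i<j}|x_i-x_j|^{2\vartheta},$$
normalized by $R_\lambda(1,\dots,1)=1$.

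**Theorem C.** *Let $N\ge2n$ be real. The coefficient of $R_\nu$ in $R_\lambda R_\mu$ is nonnegative whenever $\ell(\lambda)+\ell(\mu)+\ell(\nu)\le N+1$. In particular, the $R_\lambda$ define a hypergroup for every real $N\ge3n-1$.*

This proves the weaker form of the Rösler–Voit conjecture. It also proves the stronger form whenever one of the partitions has a single row; even the smallest such partition was left open in [RV, §3.2]. I do not settle the remaining coefficients for non-integer $N$ between $2n$ and $3n-1$.

## 2. Proof of Theorem A

**(a)** By Peter–Weyl, $B=\bigoplus_{\alpha\in K}B_\alpha$. Here the spaces $B_\alpha=\{t_{\eta,\xi_\alpha}:\eta\in H_\alpha\}$ are pairwise inequivalent irreducible left comodules.

Since $t_{\eta,T\xi}=t_{T^*\eta,\xi}$ for an intertwiner $T$, intertwiners preserve the spaces $H^B$. Since $B$ is an algebra, $\xi_\alpha\otimes\xi_\beta\in(H_\alpha\otimes H_\beta)^B$.

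Decompose $H_\alpha\otimes H_\beta$ orthogonally into irreducibles. Each nonzero component of $\xi_\alpha\otimes\xi_\beta$ is then a multiple of some $\xi_\gamma$. Writing $\Pi_\gamma$ for the isotypic projection, we obtain (1), together with
$$g_{\alpha\beta}^\gamma=\|\Pi_\gamma(\xi_\alpha\otimes\xi_\beta)\|^2,\qquad B_\alpha B_\beta=\bigoplus_{g_{\alpha\beta}^\gamma>0}B_\gamma. \tag{4}$$
In particular, $g_{\alpha\beta}^e>0$ forces $\beta$ to be the conjugate of $\alpha$.

**(b)** Every nonzero left coideal in $B$ contains some $B_\alpha$. Also, $B_\alpha B$ is both a right ideal and a left coideal. Thus $B$ is simple exactly when $1\in B_\alpha B$ for all $\alpha\in K$. By (4), this says that $\bar\alpha\in K$ and $g_{\alpha\bar\alpha}^e>0$.

**(c)** By [K, Theorem 3.5], the map $a\mapsto a^-$ is antilinear and antimultiplicative, commutes with $\Delta$, and sends a unitary corepresentation to a unitary realization of its conjugate. Hence $(A,B^-)$ is a Gelfand pair whose spherical element of type $\bar\alpha$ is $\varphi_\alpha^-$. Therefore
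$$g_{\bar\beta\bar\alpha}^{\bar\gamma}(B^-)=g_{\alpha\beta}^\gamma(B).$$
Together with (b), this proves the equivalence.

If $B^-=B$, then $g_{\alpha\bar\alpha}^e=h(\varphi_\alpha\varphi_\alpha^-)>0$ by [K, (3.16)], so $B$ is simple. In both of Koornwinder's settings, the algebra $B$ of one-sided invariants is the left coideal generated by the spherical elements. These are permuted by $a\mapsto a^-$ [K, Propositions 5.2 and 5.5], so $B^-=B$.

**(d)** Necessity follows from (b). Suppose that $B$ is simple. Then
$$h(\varphi_\alpha\varphi_\beta)=\delta_{\alpha\beta}/\omega_\alpha,\qquad 0<\omega_\alpha<\infty.$$
So $h$ is a trace on the real span $Z$ of the $\varphi_\alpha$, and $(x,y)=h(xy)$ is an inner product on $Z$. Left and right multiplication by $\varphi_\alpha$, denoted $\mathsf L_\alpha$ and $\mathsf R_\alpha$, are adjoint to each other.

We check that they are bounded. Put $T_{\beta\gamma}=h(\varphi_\alpha\varphi_\beta\varphi_\gamma)\ge0$. Then
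$$\omega_\gamma T_{\beta\gamma}=g_{\alpha\beta}^\gamma,\qquad \omega_\beta T_{\beta\gamma}=g_{\gamma\alpha}^\beta.$$
The first expression sums to $1$ over $\gamma$, and the second sums to $1$ over $\beta$. For $x=\sum x_\beta\omega_\beta\varphi_\beta$ and $y=\sum y_\gamma\omega_\gamma\varphi_\gamma$, Cauchy–Schwarz gives
$$|(\mathsf L_\alpha x,y)|^2=\Big|\sum_{\beta,\gamma} x_\beta y_\gamma\omega_\beta\omega_\gamma T_{\beta\gamma}\Big|^2\le\sum_\beta x_\beta^2\omega_\beta\sum_\gamma y_\gamma^2\omega_\gamma=\|x\|^2\|y\|^2.$$

Pass to the complexified Hilbert space completion. By associativity, every $\mathsf L_\alpha$ commutes with every $\mathsf R_\beta$. In particular $\mathsf R_\beta$ is normal. By Fuglede's theorem, $\mathsf L_\alpha$ also commutes with $\mathsf R_\beta^*=\mathsf L_\beta$. Applying this to $1$ shows that $Z$ is commutative, which is (H3). ∎

Neither condition in (c) can be omitted, even for classical groups.

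**Example 1.** Let $A=\mathcal O(U(2))$ and $J=\mathbb C(\mathrm{ev}_u-\mathrm{ev}_v)$, where
$$u=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad v=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
This is a two-sided coideal, and $J^*=J$ because $u$ and $v$ are Hermitian. The invariant vectors are those fixed by the unipotent matrix $v^{-1}u$, namely the highest weight vectors. So $\varphi_\alpha\varphi_\beta=\varphi_{\alpha+\beta}$. Here (H3) holds and (H5) fails. Thus the hypothesis $S(J)=J^-$ cannot simply be deleted from [K].

**Example 2.** Fix a positive definite $u\in SL_3(\mathbb C)$. Let $B\subset\mathcal O(SU(3)\times SU(3))$ consist of the functions $f(xu^{1/2}y^{-1})$ with $f\in\mathcal O(SL_3)$. By (4),
$$g_{\lambda\mu}^\nu=m_{\lambda\mu}^\nu\,\frac{\chi_\nu(u)}{\chi_\lambda(u)\chi_\mu(u)},$$
where $m_{\lambda\mu}^\nu$ is the tensor product multiplicity and $\chi_\lambda$ the character. So $B$ is simple. Taking $\lambda=\mu=\bar\nu$ to be the vector representation shows that (H3) fails if $\operatorname{tr}u\ne\operatorname{tr}u^{-1}$.

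## 3. Positivity in real dimension

We interpolate squared norms like those in (4) in the dimension $N$. Interpolation of tensor categories goes back to Turaev, Wenzl and Deligne. Tracking the signature of a Hermitian form is a familiar method in unitarity problems.

### Tangles

For an integer $N$, let $V$ be the vector representation of $U_q(\mathfrak{gl}_N)$, with orthonormal basis $v_i$ and the conventions of [NDS]. Put
$$i'=N+1-i,\qquad \rho_i=q^{2i-N-1},\qquad [x]=\frac{q^x-q^{-x}}{q-q^{-1}}.$$
The dual basis of $V^*$ is orthogonal for an invariant inner product with $\|v_i^*\|^2=\rho_i$.

Framed oriented tangles act as intertwiners between tensor words in $V$ and $V^*$. They are generated by:

- the self-adjoint crossing $\check R(v_i\otimes v_j)=q^{\delta_{ij}}v_j\otimes v_i+(q-q^{-1})1_{i<j}\,v_i\otimes v_j$ and its inverse;
- the cups $\sum v_i\otimes v_i^*$ and $\sum\rho_i^{-1}v_i^*\otimes v_i$;
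- the two caps, which are the adjoints of the cups.

We use the following standard facts [T, B, W].

1. Tangles between two words, modulo the HOMFLY-PT relations, form a free $\mathbb C[Q^{\pm1}]$-module. One reduced tangle for each matching gives a basis.
2. At $Q=q^N$, for every integer $N\ge1$, these tangles span all intertwiners.
3. For $k$ upward strands the module is the semisimple Hecke algebra $\mathcal H_k$. Closing the strands gives the trace
$$\operatorname{Tr}=\sum_{\kappa\vdash k}\chi_\kappa\prod_{x\in\kappa}\frac{[N+\operatorname{content}(x)]}{[\operatorname{hook}(x)]},$$
where the $\chi_\kappa$ are the irreducible characters.

Let $W$ be a word with $k$ letters of each kind. Let $(D_i)$ be a basis of reduced tangles from the empty word to $W$. Their adjoints are given by reduced tangles independent of $N$. Hence the Gram matrix $G(N)=(\langle D_i,D_j\rangle)$ has entries in $\mathbb C[q^{\pm N}]$ and makes sense for real $N$.

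Braiding and bending strands identifies this pairing with $\operatorname{Tr}(xy)$ on $\mathcal H_k$. Consequently,
$$G(N)\text{ is invertible for real }N\notin\mathbb Z\text{ and for }N\ge k. \tag{5}$$

### Projections

For $\ell(\lambda)\le n$ and an integer $N\ge2n$, put
$$\hat\lambda=(\lambda_1,\dots,\lambda_n,0,\dots,0,-\lambda_n,\dots,-\lambda_1).$$
Let $f_\lambda$ be the number of standard tableaux of shape $\lambda$.

**Lemma 1.** *Let $k=|\lambda|$. There is a linear combination $E_\lambda$ of tangles whose coefficients are rational in $q^N$, without poles for real $N>2n-2$, and which has the following property. For every integer $N\ge2n$, it is the orthogonal projection of $V^{\otimes k}\otimes V^{*\otimes k}$ onto the $\hat\lambda$-isotypic component. This component has multiplicity $f_\lambda^2$.*

*Proof.* Let $\kappa,\tilde\kappa\vdash k$. The highest weight of a constituent of a tensor product is the highest weight of either factor plus a weight of the other. So the highest weight of a constituent of $V_\kappa\otimes V_{\tilde\kappa}^*$ has positive and negative parts obtained by removing the same number $j$ of boxes from $\kappa$ and $\tilde\kappa$. In particular, $\hat\lambda$ occurs only for $\kappa=\tilde\kappa=\lambda$, and then once.

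Let $e_\lambda$ and $\tilde e_\lambda$ be the actions of the central idempotent of type $\lambda$ in $\mathcal H_k$ on $V^{\otimes k}$ and $V^{*\otimes k}$. Let $C$ be the double braiding of these two blocks. On a constituent $\gamma$ of $V_\lambda\otimes V_\lambda^*$, it acts by
$$q^{\Omega(\gamma)-2\Omega(\lambda)},\qquad \Omega(\gamma)=\sum_i\gamma_i(\gamma_i+N+1-2i).$$
This scalar equals $q^{-2(jN+m)}$, where $m$ is the sum of the contents of the $2j$ removed boxes. We can therefore take
$$E_\lambda=(e_\lambda\otimes\tilde e_\lambda)\prod_{j=1}^k\ \prod_{m=-2j(n-1)}^{2jk}\frac{C-q^{-2(jN+m)}}{1-q^{-2(jN+m)}}.$$
The denominators are nonzero because $jN+m\ge j(N-2n+2)>0$. ∎

### The interpolation principle

Let $\mathcal E=\mathbb C[N,q^N,q^{-N}]$, viewed as a ring of functions of real $N$. An element of $\mathcal E$ that vanishes at all large integers is zero, as its dominant term shows.

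Fix $\lambda,\mu,\nu$ of length at most $n$, and put
$$l=\ell(\lambda)+\ell(\mu)+\ell(\nu),\qquad N_0=\max(l,2n),\qquad E=E_\lambda\otimes E_\mu\otimes E_\nu.$$
Let $W$ be the word on which $E$ acts. Call a sequence of vectors $\zeta(N)\in W$ *regular* if each $\langle D_i,\zeta(N)\rangle$ agrees with an element of $\mathcal E$ for large integers $N$. As before, $\Pi_e$ is the projection onto invariant vectors.

**Proposition 2.** *If $\zeta$ is regular, then for large integers $N$ the number $\|\Pi_eE\zeta(N)\|^2$ agrees with a quotient of elements of $\mathcal E$. This quotient is finite and nonnegative at every real non-integer $N>N_0-1$.*

*Proof.* Let $M(N)$ be the matrix of $E$ in the skein basis $(D_i)$, and put $H=GM$. These matrices are rational in $q^N$ and continuous on $I=(N_0-1,\infty)$.

For large integers $N$, the $D_i$ form a basis of the invariant vectors. At those integers $M^2=M$, the matrices $G$ and $H$ are Hermitian, and $H=(\langle ED_i,ED_j\rangle)$. So $M$ is idempotent, and $G,H$ are Hermitian, throughout $I$. In particular, $M$ has constant rank $r$ on $I$.

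We claim that $H$ also has rank $r$ throughout $I$. At non-integers this follows from (5).

At an integer $N\ge N_0$, Lemma 1 shows that $H$ is still the Gram matrix of the vectors $ED_i$. These span the invariants in the image of $E$. Hence $H\ge0$ and
$$\operatorname{rank}H=(f_\lambda f_\mu f_\nu)^2\dim\operatorname{Inv}(V_{\hat\lambda}\otimes V_{\hat\mu}\otimes V_{\hat\nu}). \tag{6}$$
The multiplicities are those of $GL_N$. For $N\ge2n$, Koike's formula [Ko] gives the character of $V_{\hat\lambda}$ as
$$\sum_\kappa(-1)^{|\kappa|}s_{\lambda/\kappa}(z)\,s_{\lambda/\kappa^{\mathsf T}}(z^{-1}).$$

Multiply the three characters. The result is an integer combination, independent of $N$, of terms $s_\pi(z)s_{\tilde\pi}(z^{-1})$ with $\ell(\pi),\ell(\tilde\pi)\le l$. For $N\ge l$, such a term has Haar integral $\delta_{\pi\tilde\pi}$. Thus (6) is independent of the integer $N\ge N_0$. It equals $r$ for large $N$, by (5). This proves the claim.

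A continuous Hermitian matrix of constant rank on an interval has constant signature. Therefore $H\ge0$ throughout $I$.

Finally, let $y_i\in\mathcal E$ interpolate $\langle D_i,\zeta\rangle$, and put $x=G^{-1}y$. For large integers $N$ we have $\Pi_e\zeta=\sum x_iD_i$, and so
$$\|\Pi_eE\zeta\|^2=x^*Hx.$$
The right side has the stated properties. ∎

## 4. Proof of Theorem B

Put $\delta=N-2n$. Until Step 3, $N\ge2n$ is an integer. Identify $V\otimes V^*$ with $\operatorname{End}V$, and for $s\in\mathbb C^\times$ put
$$w_s=\sum_{i\le n}\big(s^2e_{ii}+e_{i'i'}+s\,e_{ii'}+s\,e_{i'i}\big).$$
For real $\sigma$, let $J^\sigma=1-w_{q^\sigma}$. Let $\mathfrak k^\sigma$ be the two-sided coideal spanned by the entries of $L^+J^\sigma-J^\sigma L^-$, where $L^\pm$ are the $L$-operators.

We use three results of Noumi, Dijkhuizen and Sugitani. They are announced in [NDS, Lemma 2.5, Theorems 2.6 and 3.4]; see also [DS, §§6–7].

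- **(N1)** $\mathfrak k^\sigma$ annihilates $J^\sigma$, and hence $w_{q^\sigma}$.
- **(N2)** The subspace of an irreducible representation annihilated by $\mathfrak k^\sigma$ has dimension $1$ if the highest weight is some $\hat\lambda$. Otherwise it is zero.
- **(N3)** Let $\sigma,\tau\in\mathbb R$, and let $\phi$ be a matrix coefficient of type $\hat\lambda$ with $\mathfrak k^\sigma.\phi=0=\phi.\mathfrak k^\tau$. Its restriction to the diagonal torus is a multiple of $P_\lambda(z_1/z_{1'},\dots,z_n/z_{n'})$, with parameters
$$(-q^{\sigma+\tau+1},\ -q^{-\sigma-\tau+1},\ q^{\sigma-\tau+1},\ q^{-\sigma+\tau+2\delta+1}).$$

### Step 1. Spherical vectors with complex parameter

Let $k=|\lambda|$. Let $\Theta:(V\otimes V^*)^{\otimes k}\to V^{\otimes k}\otimes V^{*\otimes k}$ be a braid that moves each $V^*$ to the right without crossing strands of the same kind. Put
$$\xi_\lambda(s)=E_\lambda\Theta\,w_s^{\otimes k}.$$

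**Lemma 3.** *For $r,s\in\mathbb C^\times$ and $z$ in the complex diagonal torus,*
$$\langle\xi_\lambda(\bar r),z\,\xi_\lambda(s)\rangle=f_\lambda(rs)^kP_\lambda(y),\qquad y_i=\rho_{i'}z_i/z_{i'},$$
*with parameters*
$$(a,b,c,d)=\Big(-q^{1-\delta}rs,\ -\frac{q^{1+\delta}}{rs},\ q^{1+\delta}\frac sr,\ q^{1+\delta}\frac rs\Big). \tag{7}$$

*Proof.* The coefficients of $p_m$ are polynomials in $a,b,c,d$ divided by products of factors $1-abcd\,q^{2j}$ with $j\ge0$. Here $abcd=q^{2\delta+4}$. Both sides are therefore Laurent polynomials in $r,s$. So we may assume $s=q^\sigma$ and $r=q^{\tau+\delta}$ with $\sigma,\tau$ real.

Let $\rho^{1/2}$ be the torus element $(\rho_i^{1/2})_i$. Define a functional on $V\otimes V^*$ by
$$\psi(X)=r^{-1}\langle w_r,\rho^{1/2}\cdot X\rangle=\operatorname{tr}(YX),$$
where
$$Y=\sum_{i\le n}\big(r\rho_ie_{ii}+r^{-1}\rho_{i'}e_{i'i'}+e_{ii'}+e_{i'i}\big).$$

We check that $\psi$ vanishes on $\mathfrak k^\tau\cdot(V\otimes V^*)$; compare [DS, §6]. Put $\varkappa=q-q^{-1}$ and $t=q^\tau$. On $V$, the operator $L^+_{ii}$ acts as $q^{e_{ii}}$. For $i<j$, the operators $L^+_{ij}$ and $-S(L^+_{ij})$ both act as $\varkappa e_{ji}$. With $\Lambda_{ij}=\sum_mS(L^+_{mj})YL^+_{im}$, we have
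$$\psi(L^+_{ij}\cdot X)=\operatorname{tr}(\Lambda_{ij}X),\qquad \psi(L^-_{ji}\cdot X)=\operatorname{tr}(\Lambda_{ij}^{\mathsf T}X).$$

Let $(\theta_i,\epsilon_i)$ equal $(t,1)$ for $i\le n$, $(0,0)$ for $n<i<n'$, and $(t^{-1},1)$ for $i\ge n'$. Then $\Lambda_{ij}=0$ for $i>j$, and
$$\begin{aligned}
\Lambda_{ii}&=Y+\epsilon_i\big((q^{-1}-1)e_{ii'}+(q-1)e_{i'i}\big),\\
\Lambda_{ij}&=\varkappa\big((\theta_j-\theta_i)e_{ji}-\epsilon_ie_{ji'}+\epsilon_je_{j'i}\big)\qquad(i<j).
\end{aligned}$$
The second formula uses $\sum_{m=i}^{j-1}(q^{-1}Y_{m+1,m+1}-qY_{mm})=\theta_j-\theta_i$.

Put $C_{ij}=\sum_m\Lambda_{im}J^\tau_{mj}$. The required condition is $C_{ij}=C_{ji}^{\mathsf T}$ for $i\le j$. Substitution gives the following common values.

| Indices | $C_{ij}=C_{ji}^{\mathsf T}$ |
|---|---|
| $i<j\le n$ | $\varkappa\big(te_{j'i'}-te_{ji}-(1-t^2)e_{ji'}\big)$ |
| $i=j\le n$ | $(1-t^2)\big(Y+(q^{-1}-1)(e_{ii'}+e_{i'i})\big)+\varkappa t(e_{i'i'}-e_{ii})$ |
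| $i\le n<j<n'$ | $-\varkappa(te_{ji}+e_{ji'})$ |
| $j=m'$ with $i<m\le n$ | $\varkappa t(e_{mi'}-e_{m'i})$ |
| $j=i'$ with $i\le n$ | $-t\Lambda_{ii}$ |
| $n<i=j<n'$ | $Y$ |
| all other cases | $0$ |

Because $\mathfrak k^\sigma$ and $\mathfrak k^\tau$ are two-sided coideals, invariance passes to tensor powers of $w_s$ and $\psi$. So (N3) applies to the matrix coefficient
$$u\mapsto\psi^{\otimes k}\big(u\,\Theta^*E_\lambda\Theta\,w_s^{\otimes k}\big).$$
Evaluating at $u=\rho^{-1/2}z$ proves the lemma up to a scalar.

To find the scalar, we compute the component of $\xi_\lambda(s)$ of weight $\hat\lambda$. Only the terms $s\,v_i\otimes v_{i'}^*$ with $i\le n$ contribute, and on these $\Theta$ simply permutes the factors. Put $u_i=v_{i'}^*$. The component is
$$s^k(e_\lambda\otimes\tilde e_\lambda)\sum_Iv_I\otimes u_I,$$
where $I$ runs over the words containing each letter $i$ exactly $\lambda_i$ times. The remaining factors of $E_\lambda$ act as the identity, since the other constituents of $V_\lambda\otimes V_\lambda^*$ do not have the weight $\hat\lambda$.

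In the basis $u_i\otimes u_j$, the crossing on $V^*\otimes V^*$ has the same matrix as $\check R$. On the words in question, $e_\lambda$ and $\tilde e_\lambda$ are therefore the same real symmetric idempotent matrix, of rank $f_\lambda$. Hence the coefficient of $z^{\hat\lambda}$ on the left side is $f_\lambda(rs)^k\prod_i\rho_{i'}^{\lambda_i}$. Since $P_\lambda$ is monic, the lemma follows. ∎

### Step 2. Integer dimension

Let $B_s\subset\mathcal O(U_q(N))$ be the unital algebra generated by the elements $t_{\eta,w_s}$. It is a left coideal. Its generators are the entries of $\mathbf t\,w_s\mathbf t^*$, where $\mathbf t$ is the fundamental unitary matrix. So $B_s^*=B_{\bar s}$, and for non-real $s$ we need Theorem A without an involution.

The space $H_\gamma^{B_s}$ is spanned by the vectors $Tw_s^{\otimes k}$, where $k\ge0$ and $T$ is an intertwiner. For $s>0$, (N1) and (N2) show that any two such vectors are linearly dependent. They also show that all of them vanish unless $\gamma$ is some $\hat\lambda$. Both statements are polynomial identities in $s$, so they hold for complex $s$. Thus $B_s$ defines a Gelfand pair.

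Take $r=\bar s$ in (7). This produces exactly the parameters (2). By Lemma 3,
$$\Phi_\lambda=\frac{t_{\xi_\lambda(s),\xi_\lambda(s)}}{f_\lambda|s|^{2|\lambda|}}$$
is a positive multiple of $\varphi_{\hat\lambda}$ and restricts to $P_\lambda(y)$ on the torus. Restriction is an algebra homomorphism, so Theorem A(a) proves Theorem B(a) for integer $N$.

Let $\mathcal L(f)$ denote the coefficient of $P_0=1$ in the expansion of $f$ in the $P_\lambda$. Applying $h$ to $\Phi_\lambda\Phi_\mu\Phi_\nu$ gives
$$\mathcal L(P_\lambda P_\mu P_\nu)=\frac{\|\Pi_eE\zeta\|^2}{f_\lambda f_\mu f_\nu\,|s|^{2(|\lambda|+|\mu|+|\nu|)}}, \tag{8}$$
where
$$\zeta=\Theta w_s^{\otimes|\lambda|}\otimes\Theta w_s^{\otimes|\mu|}\otimes\Theta w_s^{\otimes|\nu|}.$$

### Step 3. Real dimension

Fix $s$. We show that $\zeta$ is regular. The number $\langle D_i,\zeta\rangle$ is the value of a fixed tangle on a tensor power of $w_s$. Expand it as a sum over labellings of the edges by $1,\dots,N$.

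Sort the labellings into finitely many classes. A class specifies which edges carry each of the $2n$ outer labels $1,\dots,n,n',\dots,1'$, and the weak ordering of the remaining labels. Within a class, the entries of $w_s$ and $\check R^{\pm1}$ are constant. Cups and caps contribute powers of the $\rho_j$. Each class therefore contributes a constant multiple of
$$q^{m_0N}\sum_{n<i_1<\dots<i_p\le N-n}q^{m_1i_1+\dots+m_pi_p},\qquad m_j\in\mathbb Z.$$
Partial sums of elements of $\mathcal E$ lie in $\mathcal E$. By induction on $p$, this expression agrees with an element of $\mathcal E$ for large $N$. So $\zeta$ is regular.

With the parameters (7) and $r=\bar s$, the left side of (8) is rational in $q^N$ and has no poles for $N\ge2n$. It must coincide with the interpolation supplied by Proposition 2. By continuity,
$$\mathcal L(P_\lambda P_\mu P_\nu)\ge0\qquad\text{for all real }N\ge\max(2n,l-1). \tag{9}$$

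Put $\mathsf q=q^2$. The Askey–Wilson recurrence [AW] is $Xp_m=p_{m+1}+\beta_mp_m+u_mp_{m-1}$, with $\beta_m\to0$. Under (2),
$$u_m=\frac{(1-\mathsf q^m)^2(1-\mathsf q^{m+\delta})^2\,|1-ac\,\mathsf q^{m-1}|^2\,|1-bc\,\mathsf q^{m-1}|^2}{(1-\mathsf q^{2m+\delta-1})(1-\mathsf q^{2m+\delta})^2(1-\mathsf q^{2m+\delta+1})}.$$
Expanding the determinants and using one-variable orthogonality gives
$$\mathcal L(P_\lambda P_\mu)=\delta_{\lambda\mu}\prod_{i=1}^n\ \prod_{m=n-i+1}^{n-i+\lambda_i}u_m. \tag{10}$$
This holds first when all $u_m\ne0$, and then in general by continuity.

Condition (3) says exactly that all $u_m>0$. Under (3), the coefficient of $P_\nu$ in $P_\lambda P_\mu$ is
$$\mathcal L(P_\lambda P_\mu P_\nu)/\mathcal L(P_\nu^2),$$
which is nonnegative by (9). Parameters violating (3) are limits of parameters satisfying it, with the same $N$. This proves (a).

### Step 4. The hypergroup

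Under the hypothesis of (b), all linearization coefficients are nonnegative. Take $\mu=j(n,n-1,\dots,1)$ with $j>2|\lambda|$, and put $m_i=\mu_i+n-i$.

For $\eta\in\mathbb Z^n$ with all $|\eta_i|\le|\lambda|$, the indices $m_i+\eta_i$ remain positive and strictly decreasing. So the coefficient of $P_{\mu+\eta}$ in $P_\lambda P_\mu$ equals the coefficient of $\prod p_{m_i+\eta_i}(X_i)$ in $P_\lambda\prod p_{m_i}(X_i)$.

Let $j\to\infty$. Since $\beta_m\to0$ and $u_m\to1$, this coefficient tends to the coefficient of $y^\eta$ in $P_\lambda$. The latter is therefore nonnegative, and $P_\lambda(y^0)>0$.

The normalized polynomials now satisfy (1), as evaluation at $y^0$ shows. Axiom (H3) holds with the identity involution. By (10), (H5) holds if and only if all $u_m>0$. ∎

**Remark.** For $n=1$, the resulting bound $|c|\le q$ cannot be enlarged. If $a=b=-q$ and $c=d$, the coefficient of $p_1$ in $p_1^2$ is
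$$\beta_1-\beta_0=\frac{2(1-q^2)(q-c)(1+qc)}{(1-qc)(1-q^3c)},$$
which is negative for $q<c<1$.

## 5. Proof of Theorem C

We write the triple product integral as the integral of a square, and continue this identity in $N$. Koornwinder [K2] used sums of squares for linearization coefficients in rank one. Remling and Rösler [RR] used Carlson's theorem to continue the product formula.

We need the following standard facts; see [RR, FK, CS].

- The coefficients of $R_\lambda$ are rational in $N$ and continuous for $N\ge2n$. Its top-degree part is a nonzero multiple of the zonal polynomial $C_\lambda$, which is positive on positive definite matrices.
- For integer $N\ge2n$, let $\mathrm{Gr}_n$ be the space of rank $n$ orthogonal projections in $\mathbb F^N$. Under $U(N,\mathbb F)$, the space $L^2(\mathrm{Gr}_n)$ is a multiplicity-free sum of irreducibles $H_\lambda$ with $\ell(\lambda)\le n$. The isomorphism class of $H_\lambda$ does not depend on $n$. Its spherical function is $R_\lambda(\Pi,\Pi')$, meaning $R_\lambda$ evaluated at the squared cosines of the principal angles.
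- For uniform $\Pi\in\mathrm{Gr}_n$, each joint moment of a fixed set of real coordinates of its entries is rational in $N$ for large $N$.
- For $m\le n$, the eigenvalues of an $m\times m$ principal corner of $\Pi$ have density proportional to
$$\prod_i x_i^{\vartheta(n-m+1)-1}(1-x_i)^{\vartheta(N-n-m+1)-1}\prod_{i<j}|x_i-x_j|^{2\vartheta}. \tag{11}$$
This defines a probability measure for every real $N\ge2n$. The integral of a fixed symmetric polynomial against it is rational in $N$.

Write $\mathcal L$ for this integral when $m=n$. Symmetric polynomials are applied to Hermitian matrices through their eigenvalues. We first take $N$ to be a large integer.

### Step 1. Factoring a spherical function

Let $m=\ell(\lambda)$, and let $R_\lambda^{(m)}$ be the Jacobi polynomial for $\mathrm{Gr}_m$ in dimension $N$. Let $Z$ be the $m\times m$ corner of a uniform rank $m$ projection in $\mathbb F^n$. Put
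$$r_\lambda(X)=\mathbb E\,R_\lambda^{(m)}(X^{1/2}ZX^{1/2}),$$
with $r_\emptyset=1$. This is a symmetric polynomial with coefficients rational in $N$. It is nonzero, because its top-degree part is a nonzero multiple of $\mathbb E\,C_\lambda(X^{1/2}ZX^{1/2})$.

Let $U$ be an $N\times m$ isometry. Polar decomposition of $\Pi U$ shows that $r_\lambda(U^*\Pi U)$ is the average of $R_\lambda^{(m)}(U^*\pi U)$ over rank $m$ projections $\pi\le\Pi$. This averaging is equivariant. Hence $\Pi\mapsto r_\lambda(U^*\Pi U)$ lies in $H_\lambda$.

For uniform $U$, we obtain
$$\mathbb E_U\big[r_\lambda(U^*\Pi U)\,r_\lambda(U^*\Pi'U)\big]=M_\lambda(N)\,R_\lambda(\Pi,\Pi'). \tag{12}$$
Indeed, the left side is an invariant kernel of type $H_\lambda$. Setting $\Pi=\Pi'$ shows that $M_\lambda(N)$ is the mean of $r_\lambda^2$ under (11). Thus $M_\lambda$ is a rational function that is positive for real $N\ge2n$.

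### Step 2. The square

Let $U_1,U_2,U_3$ be independent uniform isometries with $\ell(\lambda),\ell(\mu),\ell(\nu)$ columns, respectively. Put
$$F=\mathbb E_\Pi\big[r_\lambda(U_1^*\Pi U_1)\,r_\mu(U_2^*\Pi U_2)\,r_\nu(U_3^*\Pi U_3)\big].$$
Applying (12) three times gives
$$\mathbb EF^2=M_\lambda M_\mu M_\nu\,\mathcal L(R_\lambda R_\mu R_\nu). \tag{13}$$

Let $l=\ell(\lambda)+\ell(\mu)+\ell(\nu)$, let $U=(U_1,U_2,U_3)$, and let $\Gamma=U^*U$. Almost surely $\Gamma$ lies in the bounded set $\mathcal D$ of positive definite $l\times l$ matrices whose three diagonal blocks are identities.

Given $U$, the matrix $U^*\Pi U$ is distributed as $\Gamma^{1/2}\Pi^{[l]}\Gamma^{1/2}$, where $\Pi^{[l]}$ is the $l\times l$ corner of $\Pi$. Therefore $F$ is a finite sum
$$F=F_N(\Gamma)=\sum_ja_j(N)\,F_j(\Gamma).$$
Here the $a_j$ are real rational functions, and the $F_j$ are bounded real functions on $\mathcal D$ that do not depend on $N$.

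To find the law of $\Gamma$, take a Gaussian $N\times l$ matrix $X=(X_1,X_2,X_3)$. Put $W=X^*X$ and $U_i=X_iW_{ii}^{-1/2}$. The Wishart density of $W$ is proportional to
$$(\det W)^\kappa e^{-\operatorname{tr}W},\qquad \kappa=\vartheta(N-l+1)-1,$$
with the Moore determinant when $\mathbb F=\mathbb H$.

Change variables from $W$ to $(W_{11},W_{22},W_{33},\Gamma)$. The Jacobian depends only on the $W_{ii}$, and $\det W=\det\Gamma\prod\det W_{ii}$. Hence $\Gamma$ has density proportional to $(\det\Gamma)^\kappa$. The same factorization shows that this function is integrable on $\mathcal D$ for every real $N>l-1$, since the Wishart integral converges there.

Thus (13) reads
$$\int_{\mathcal D}F_N(\Gamma)^2(\det\Gamma)^\kappa\,d\Gamma=M_\lambda M_\mu M_\nu\,\mathcal L(R_\lambda R_\mu R_\nu)\int_{\mathcal D}(\det\Gamma)^\kappa\,d\Gamma. \tag{14}$$

### Step 3. Continuation

Multiply the difference of the two sides of (14) by a polynomial in $N$ that clears all denominators. The result is holomorphic for $\operatorname{Re}N>l-1$. It has polynomial growth on $\operatorname{Re}N\ge l$, because $0<\det\Gamma\le1$. It vanishes at all large integers. By Carlson's theorem it vanishes identically.

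For real $N>\max(2n,l-1)$ outside a finite set, (14) now gives
$$\mathcal L(R_\lambda R_\mu R_\nu)\ge0.$$
Continuity covers the finite set and the endpoint. Dividing by $\mathcal L(R_\nu^2)>0$ proves the first assertion of Theorem C.

If $N\ge3n-1$, this applies to all triples of partitions. The coefficients sum to $1$, by evaluation at $(1,\dots,1)$. Commutativity and orthogonality give (H3) and (H5) with the identity involution. ∎
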